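\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\smallskip\noindent{\bf Proof.}\ }{$\Box$\smallskip\goodbreak}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\vep}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Transcendental $\ell$-adic Galois representations from Dirichlet characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

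Write $G_F$ for the absolute Galois group of a number field $F$, and $\C_\ell$ for the completion of $\Ql$. A continuous representation $\rho\colon G_F\to\GL_n(\C_\ell)$ is \emph{transcendental} if no conjugate of it takes values in $\GL_n(\Ql)$. Khare, Larsen and Ramakrishna \cite{KLR2} showed that this can happen even when almost all traces of Frobenius are algebraic. Their main theorem \cite[Theorem 3.10]{KLR2} gives, for every $\ell\ge5$, a continuous irreducible representation $G_\Q\to\GL_2(\C_\ell)$ which
\begin{itemize}
\item is potentially semistable,
\item has trace of Frobenius in $\Ql$ at a set of primes of density $1$,
\item is transcendental.
\end{itemize}
We give a short proof of this, valid for every odd $\ell$ (Theorem \ref{main}). We also give short proofs of the two other principal results of \cite{KLR2}: a semisimple representation ramifies only at a set of primes of density $0$ (Theorem \ref{ram}), and an example as above cannot be finitely ramified (Corollary \ref{finite}). Sections 2, 3 and 4 are logically independent, and none of them uses a result of \cite{KLR1} or \cite{KLR2}.

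The construction in \cite{KLR2} deforms a surjection $G_\Q\to\GL_2(\F_\ell)$. It relies on the lifting machinery of \cite{KLR1}, which involves global duality for the adjoint module and further sets of auxiliary primes to remove the obstructions that earlier auxiliary primes create. It then appeals to the density theorem for ramified primes. We avoid all of this for the following reasons.
\begin{enumerate}
\item We choose the image first. It is an explicit pro-$\ell$ subgroup $\Gamma$ of $\SL_2(\C_\ell)$ in which algebraic matrices are dense, but which contains a matrix with transcendental trace. Any surjection $G_\Q\to\Gamma$ is then irreducible and transcendental.
\item The group $\Gamma$ is built from central extensions by $\Z/\ell$. At each stage the obstruction is a Brauer class, and the correction to be made is a Dirichlet character.
\item Each of these central subgroups is generated by a unipotent matrix. So the one auxiliary prime that a stage requires never creates an obstruction. It can be taken as large as we like, which makes the ramified primes sparse.
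\end{enumerate}

Point 2 is the method of Scholz and Reichardt \cite[\S2.1]{Se}. The closest earlier work is that of Hajir, Larsen, Maire and Ramakrishna \cite{HLMR}, who used this method, together with tame local lifts as in point 3, to realise many finitely generated pro-$\ell$ groups as Galois groups. Their theorem does not yield the example, whose image cannot be topologically finitely generated (Theorem \ref{fg}). The idea of fixing the local behaviour at more and more primes while the coefficient field grows comes from \cite{KLR1,KLR2}. What we add is the group $\Gamma$, and the observation that for this group the two ideas combine to give a complete proof.

Throughout, homomorphisms of topological groups are continuous, $\vep$ is the $\ell$-adic cyclotomic character, and $\sigma_\wp$ denotes an arithmetic Frobenius element in a decomposition group at $\wp$.

\section{Cebotarev density and ramified primes}

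Let $V$ be a valuation ring, of any rank, with fraction field $K$. The overall strategy of this section is that of Khare and Rajan \cite{KR}, as it is in \cite{KLR2}. We need neither invariant lattices nor tubular neighborhoods. A logarithm, as in Grothendieck's monodromy theorem \cite[Appendix]{ST}, replaces the analysis of eigenvalues in \cite{KLR2}.

\subsection{Cebotarev density}

Let $\alpha\colon G_F\to\GL_N(K)$ be a representation, $A\subset\GL_N(\overline K)$ the Zariski closure of its image, and $A^\circ$ the identity component of $A$. If $Y\subset A$ is Zariski closed, then $\alpha^{-1}(Y)$ is closed in $G_F$, as one sees by expanding the equations of $Y$ in a $K$-basis of $\overline K$. We write $\mu(Y)$ for the Haar measure of $\alpha^{-1}(Y)$.

The next argument is a known one. It is the translation argument of \cite[Proposition 2.3]{KLR2}, applied to the subvariety itself as in \cite[Lemma 1.1]{KS}, and arranged in a way familiar from \cite{Fu}.

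\begin{prop}\label{ceb}
Let $X\subset A$ be Zariski closed and stable under conjugation, and suppose that $X$ contains no coset of $A^\circ$. Then the primes $\wp$ for which $\alpha(\sigma_\wp)\in X$ for some choice of $\sigma_\wp$ have density $0$.
\end{prop}

\begin{proof}
Suppose that $\mu(X)>0$, and choose a closed $Y\subset X$ which is minimal subject to $\mu(Y)>0$. The translates $\alpha(g)Y$ all have the same measure and are all minimal, so any two distinct ones meet in a set of measure $0$. Hence they are finite in number. The stabiliser of $Y$ in $A$ is therefore a closed subgroup of finite index, and it contains $A^\circ$. Then $X$ contains a coset of $A^\circ$, contrary to hypothesis.

Thus the compact set $C=\alpha^{-1}(X)$ has measure $0$, and there are open normal subgroups $U\subset G_F$ for which $CU$ has arbitrarily small measure. By the Cebotarev theorem for $G_F/U$, this measure bounds the upper density of the primes in question.
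\end{proof}

\subsection{Ramification}

The following is \cite[Theorem 2.5]{KLR2}.

\begin{theorem}\label{ram}
Suppose that $K$ is complete, of characteristic $0$ and residue characteristic $\ell$. A semisimple representation $\rho\colon G_F\to\GL_n(K)$ is unramified outside a set of primes of density $0$.
\end{theorem}

We first dispose of a degenerate case, which arises only for valuations of rank greater than $1$.

\begin{lemma}\label{rank}
If the ideal $I=\bigcap_k\ell^kV$ is non-zero, then $\rho$ has finite image.
\end{lemma}

\begin{proof}
We show that $\rho$ is trivial on the open subgroup $\rho^{-1}(1+M_n(I))$. Suppose that $\rho(g)=1+M$, where $M\in M_n(I)$ has an entry $x\ne0$. For every integer $m\ge1$ we have $mI=I$, so $\rho(g)^m-1=mM(1+M')$ with $M'\in M_n(I)$. As $x\notin xI$, this matrix is not in $M_n(xI)$. So no positive power of $g$ lies in the open subgroup $\rho^{-1}(1+M_n(xI))$, which is impossible.
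\end{proof}

\noindent{\bf Proof of Theorem \ref{ram}.}
By the lemma we may assume that the ideals $\ell^kV$ define the topology of $V$. Then $\Z_\ell\subset V$, and we can form $\alpha=\rho\oplus\vep$. Let $A\subset\GL_n\times\GL_1$ be the Zariski closure of its image, and $e\colon A\to\GL_1$ the second projection. Since $\alpha$ is semisimple, $A^\circ$ is reductive, and so is the product of its center $Z$ and its commutator subgroup. As $\vep$ has infinite image, $e(Z)$ is infinite.

Choose an open normal subgroup $H\subset G_F$ with $\alpha(H)\subset A^\circ$ and $\rho(H)\subset1+\ell^2M_n(V)$. The group $A$ acts by conjugation on the $\overline K$-algebra $E$ spanned by $\rho(H)$, and $Z$ acts trivially. Put
$$X=\{a\in A\mid e(a)\text{ is an eigenvalue of $a$ on }E\}.$$
This set is closed and stable under conjugation. It contains no coset of $A^\circ$, because the elements of $aZ$ all act on $E$ in the same way, while $e$ takes infinitely many values on them.

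For all but finitely many $\wp$, we have $\wp\nmid\ell$ and the inertia group at $\wp$ lies in $H$. Suppose that $\rho$ ramifies at such a prime, of norm $q$. Since $\rho(H)$ is pro-$\ell$, the ramification is tame. So the image of inertia has a topological generator $u\ne1$, and $\rho(\sigma_\wp)u\rho(\sigma_\wp)^{-1}=u^q$. The series $\log u$ converges to an element of $E$. This element is non-zero, since it equals $(u-1)(1+M)$ with $M\in\ell M_n(V)$. Now
$$\rho(\sigma_\wp)(\log u)\rho(\sigma_\wp)^{-1}=q\log u=\vep(\sigma_\wp)\log u,$$
so $\alpha(\sigma_\wp)\in X$. Proposition \ref{ceb} finishes the proof. $\Box$

\section{The example}

In this section $\ell$ is odd. For each prime $p$ we fix a decomposition group $G_p\subset G_\Q$. We begin with the two arithmetic ingredients of the Scholz--Reichardt method (compare \cite[\S2.1]{Se} and \cite[\S1]{HLMR}), and include their proofs.

\begin{lemma}\label{lift}
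Let $\tilde P\to P$ be a central extension of finite groups with kernel $\Z/\ell$. A homomorphism $G_\Q\to P$ lifts to $\tilde P$ if its restriction to every $G_p$ does.
\end{lemma}

\begin{proof}
The obstruction lies in $H^2(G_\Q,\Z/\ell)$. Since $[\Q(\mu_\ell):\Q]$ is prime to $\ell$, restriction embeds this group in the $\ell$-torsion of the Brauer group of $\Q(\mu_\ell)$. The resulting Brauer class vanishes at the finite places by hypothesis, and the infinite places are complex. By the Albert--Brauer--Hasse--Noether theorem, a Brauer class of a number field which vanishes at every place is zero.
\end{proof}

\begin{lemma}\label{char}
Let $S$ be a finite set of primes, with a character $\psi_p\colon G_p\to\Z/\ell$ given for each $p\in S$. Let $L/\Q$ be a finite Galois $\ell$-extension, and let $k\ge1$. There are infinitely many primes $q\notin S$, split completely in $L$ and congruent to $1$ mod $\ell^k$, for which there is a character $\chi\colon G_\Q\to\Z/\ell$ that
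\begin{itemize}
\item restricts to $\psi_p$ on $G_p$ for every $p\in S$,
\item is ramified at $q$ and unramified outside $S\cup\{q\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By the local Kronecker--Weber theorem, $\psi_p$ agrees on inertia with a character of $\Gal(\Q(\mu_{p^\infty})/\Q)$. The sum of these global characters is unramified outside $S$. After subtracting it, we may assume that every $\psi_p$ is unramified. Put $c_p=\psi_p(\sigma_p)$.

Let $L'=L(\mu_{\ell^k})$. Its Galois group over $\Q$ is nilpotent, so every subfield of prime degree is normal. If $a\in\Q^\times$ is not an $\ell$th power, then $\Q(a^{1/\ell})$ has degree $\ell$ and is not normal, because $\ell>2$. Hence $a$ is not an $\ell$th power in $L'$. The primes of $S$ are thus independent in $L'^\times/L'^{\times\ell}$. Fix a primitive $\ell$th root of unity $\zeta$. By Kummer theory, the field $L''=L'(p^{1/\ell}:p\in S)$ has an automorphism $\gamma$ over $L'$ such that $\gamma(p^{1/\ell})=\zeta^{c_p}p^{1/\ell}$ for all $p\in S$.

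By the Cebotarev theorem, infinitely many primes $q\notin S$ are unramified in $L''$ and lie below a prime $\mathfrak q$ with Frobenius $\gamma$. Such a $q$ splits completely in $L'$, so $q\equiv1\bmod\ell^k$, and $p^{(q-1)/\ell}\equiv\zeta^{c_p}\bmod\mathfrak q$. Define $\chi$ on $\Gal(\Q(\mu_q)/\Q)=(\Z/q)^\times$ by
$$a^{(q-1)/\ell}\equiv\zeta^{\chi(a)}\pmod{\mathfrak q}.$$
This character is ramified exactly at $q$, and $\chi(\sigma_p)=\chi(p)=c_p$ for $p\in S$.
\end{proof}

We now define the group. Let $W\subset\C_\ell$ be the ring of Witt vectors of $\overline\F_\ell$. For $m\ge1$, let $k_m$ be the field with $\ell^{2^m}$ elements and $W_m\subset W$ its ring of Witt vectors. Thus $W_1\subset W_2\subset\cdots\subset\Ql$. Set
$$R=\bigcap_{m\ge1}(W_m+\ell^{m+1}W),\qquad
\Gamma(m)=\{g\in\SL_2(R)\mid g\equiv1\bmod\ell^mW\},$$
and let $\Gamma=\Gamma(1)$. The ring $R$ is closed in $W$ and has finite image modulo each power of $\ell$. So $R$ and $\Gamma$ are compact. Note that $R$ contains $\Z_\ell$ and each $\ell^mW_m$, and that
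\begin{equation}\label{graded}
R\cap\ell^mW\subset\ell^mW_m+\ell^{m+1}W.
\end{equation}

\begin{lemma}\label{filt}
There are open normal subgroups $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$ with trivial intersection, such that each $\Gamma_i/\Gamma_{i+1}$ is central of order $\ell$ in $\Gamma/\Gamma_{i+1}$ and is generated by a matrix
$$u_i=c\begin{pmatrix}1&\ell^ma\\0&1\end{pmatrix}c^{-1},\qquad c\in\SL_2(\Z),\quad a\in W_m,$$
where $m=m(i)$ satisfies $\Gamma(m+1)\subset\Gamma_{i+1}$. In particular $\Gamma$ is a pro-$\ell$ group.
\end{lemma}

\begin{proof}
The group $\Gamma(m)/\Gamma(m+1)$ is central in $\Gamma/\Gamma(m+1)$. By (\ref{graded}), the map $1+\ell^mM\mapsto M\bmod\ell$ embeds it in the additive group $\mathfrak{sl}_2(k_m)$. The matrices $\mat0100$, $\mat00{-1}0$ and $\mat{-1}1{-1}1$ are conjugate under $\SL_2(\Z)$ and span $\mathfrak{sl}_2(k_m)$ over $k_m$. So the matrices of the displayed form, which lie in $\Gamma(m)$, generate $\Gamma(m)/\Gamma(m+1)$. Choose an $\F_\ell$-basis among them, and adjoin its members to $\Gamma(m+1)$ one at a time. Doing this for every $m$ refines the chain $\Gamma(1)\supset\Gamma(2)\supset\cdots$ as required.
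\end{proof}

Call a homomorphism $G_p\to\Gamma$ \emph{algebraic} if its image lies in $\SL_2(W_m)$ for some $m$.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] An unramified homomorphism $G_p\to\Gamma/\Gamma_i$ has an unramified algebraic lift to $\Gamma$.
\item[(b)] Let $q\equiv1\bmod\ell^{m(i)+1}$ be a prime and $\chi\colon G_q\to\Z/\ell$ a character. Then $u_i^\chi\colon G_q\to\Gamma/\Gamma_{i+1}$ has an algebraic lift to $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrices $u_1,\dots,u_{i-1}$ generate $\Gamma/\Gamma_i$. Send Frobenius to a suitable word in them.

(b) Let $c$ and $m$ be as in Lemma \ref{filt}, and let $r\in1+\ell^{m+1}\Z_\ell$ be a square root of $q$. The matrix $s=c\mat r00{r^{-1}}c^{-1}$ lies in $\Gamma(m+1)\subset\Gamma_{i+1}$, and $su_is^{-1}=u_i^q$. The maximal pro-$\ell$ quotient of $G_q$ has the pro-$\ell$ presentation $\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^q\rangle$. Representing $\chi(\sigma)$ and $\chi(\tau)$ by integers, we obtain a lift with values in $\Gamma\cap\SL_2(W_m)$ by setting
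$$\sigma\mapsto u_i^{\chi(\sigma)}s,\qquad\tau\mapsto u_i^{\chi(\tau)}.$$
\end{proof}

\begin{prop}\label{onto}
Let $\lambda_\ell\colon G_\ell\to\Gamma$ be algebraic. There is a surjection $\rho\colon G_\Q\to\Gamma$ such that
\begin{itemize}
\item $\rho|_{G_\ell}=\lambda_\ell$, and $\rho|_{G_p}$ is algebraic for every prime $p$,
\item for every $x\ge1$, at most $1+\log_2x$ primes $p\le x$ ramify in $\rho$.
\end{itemize}
\end{prop}

\begin{proof}
We construct compatible surjections $\rho_i\colon G_\Q\to\Gamma/\Gamma_i$ and finite sets of primes $S_1\subset S_2\subset\cdots$. When a prime $p$ first enters one of these sets, we attach to it an algebraic homomorphism $\lambda_p\colon G_p\to\Gamma$, which is never changed afterwards. The inductive hypothesis is that
$$\rho_i\text{ is unramified outside }S_i,\quad\text{and}\quad\rho_i|_{G_p}=\lambda_p\bmod\Gamma_i\ \text{ for all }p\in S_i.$$
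Take $\rho_1$ trivial and $S_1=\{\ell\}$. We pass from $i$ to $i+1$ as follows.
\begin{itemize}
\item \emph{Lift.} Every $\rho_i|_{G_p}$ lifts to $\Gamma$, by hypothesis if $p\in S_i$ and by Lemma \ref{local}(a) otherwise. By Lemma \ref{lift}, $\rho_i$ has a lift $\rho'\colon G_\Q\to\Gamma/\Gamma_{i+1}$.

\item \emph{Compare.} Let $S$ be the finite set consisting of $S_i$, the primes up to $i$, and the primes ramified in $\rho'$. For $p\in S\setminus S_i$, let $\lambda_p$ be an unramified algebraic lift of $\rho_i|_{G_p}$. For each $p\in S$, both $\lambda_p\bmod\Gamma_{i+1}$ and $\rho'|_{G_p}$ lift $\rho_i|_{G_p}$. So there is a character $\psi_p\colon G_p\to\Z/\ell$ with
$$\lambda_p\bmod\Gamma_{i+1}=u_i^{\psi_p}\,\rho'|_{G_p}.$$

\item \emph{Twist.} Apply Lemma \ref{char} to the $\psi_p$, with $L$ the field cut out by $\rho'$ and $k=m(i)+1$. We obtain a prime $q_i>2^i$ and a character $\chi$. Put
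$$\rho_{i+1}=u_i^\chi\,\rho',\qquad S_{i+1}=S\cup\{q_i\}.$$
Then $\rho_{i+1}$ is a lift of $\rho_i$, is unramified outside $S_{i+1}$, and agrees with $\lambda_p\bmod\Gamma_{i+1}$ for every $p\in S$.

\item \emph{The new prime.} Since $q_i$ splits completely in $L$, the restriction of $\rho_{i+1}$ to $G_{q_i}$ is $u_i^\chi$. Let $\lambda_{q_i}$ be the lift given by Lemma \ref{local}(b). As $\chi$ ramifies at $q_i$, the image of $\rho_{i+1}$ contains $u_i$. Therefore $\rho_{i+1}$ is surjective.
\end{itemize}
The limit $\rho$ of the $\rho_i$ is surjective by compactness. Every prime $p$ lies in some $S_i$, so $\rho|_{G_p}=\lambda_p$ for all $p$. In particular $\rho$ can ramify only at $\ell$ and at the primes $q_i>2^i$.
\end{proof}

\begin{theorem}\label{main}
For every odd prime $\ell$ there is a continuous irreducible representation $\rho\colon G_\Q\to\GL_2(\C_\ell)$ with the following properties.
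\begin{itemize}
\item The restriction $\rho|_{G_\ell}$ is defined over $\Q_\ell$ and is crystalline, so in particular potentially semistable.
\item The primes $p$ unramified in $\rho$ have density $1$, and $\tr\rho(\sigma_p)\in\Ql$ for all of them.
\item No conjugate of $\rho$ takes values in $\GL_2(\Ql)$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Proposition \ref{onto} to the crystalline representation $\lambda_\ell=\vep^{\ell-1}\oplus\vep^{1-\ell}$, which takes values in $\Gamma\cap\SL_2(\Z_\ell)$. The first two properties follow at once. The image $\Gamma$ contains $\mat1\ell01$ and $\mat10\ell1$, which have no common eigenvector, so $\rho$ is irreducible.

It remains to find an element of $\Gamma$ whose trace is not in $\Ql$. Let $\zeta_m\in W_m$ be a root of unity of order $\ell^{2^m}-1$, and put
$$t=\sum_{m\ge1}\ell^m\zeta_m\in R\cap\ell W.$$
If $t$ were algebraic over $\Q_\ell$, it would have a finite orbit under the Frobenius automorphism of $W$. For some $d\ge1$ we would then have $\sum\ell^m\zeta_m^{\ell^d}=\sum\ell^m\zeta_m$. By the uniqueness of Teichm\"uller expansions, $\zeta_m^{\ell^d}=\zeta_m$ for all $m$, which is false when $2^m>d$. So $t\notin\Ql$, and the element $\mat1t01\mat10\ell1$ of $\Gamma$ has trace $2+\ell t\notin\Ql$.
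\end{proof}

\medskip\noindent{\bf Remarks:}
1) The representation is defined over a finite extension of $\Q_\ell$ on every decomposition group, including those at the ramified primes. Inertia acts unipotently at every $p\ne\ell$.
\newline\noindent
2) Our $\rho$ has determinant $1$ and is trivial mod $\ell$. The construction in \cite{KLR2} produces a lift, with determinant $\vep$, of a given surjection onto $\GL_2(\F_\ell)$. That feature is not part of the statement of \cite[Theorem 3.10]{KLR2}, and our method does not provide it.

\section{Fields of definition in the finitely ramified case}

The results here are Theorem 4.1 and Corollary 4.4 of \cite{KLR2}, where they are proved using versal deformation rings and the Cohen structure theorem. We use only Tate's Nullstellensatz: the residue field of a maximal ideal of the Tate algebra $\Q_\ell\langle Y_1,\dots,Y_d\rangle$ is a finite extension of $\Q_\ell$ \cite[\S6.1.2]{BGR}.

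\begin{theorem}\label{fg}
Let $\rho\colon G\to\GL_n(\C_\ell)$ be a representation of a topologically finitely generated profinite group, and suppose that $\tr\rho(g)\in\Ql$ for a dense set of $g\in G$. Then $\tr\rho$ takes values in a finite extension of $\Q_\ell$. If $\rho$ is semisimple, it has a model over a finite extension of $\Q_\ell$.
\end{theorem}

\begin{proof}
Let $\mathcal O$ be the valuation ring of $\C_\ell$. The open subgroup $H=\rho^{-1}(1+\ell M_n(\mathcal O))$ has finitely many topological generators $h_j$ and finitely many coset representatives $g_i$. Choose $y_1,\dots,y_d\in\mathcal O$ which include the entries of every $(\rho(h_j)-1)/\ell$, and whose $\Q_\ell$-span contains the entries of every $\rho(g_i)$. Let $B\subset\C_\ell$ be the image of $\Q_\ell\langle Y_1,\dots,Y_d\rangle$ under $Y_k\mapsto y_k$.

The image $B_0\subset B$ of $\Z_\ell[[\ell Y_1,\dots,\ell Y_d]]$ is a compact ring containing the entries of the $\rho(h_j)$. The monoid generated by the $h_j$ is dense in $H$, so $\rho(H)\subset M_n(B_0)$. Hence $\rho(G)\subset M_n(B)$.

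The ring $L=B\cap\Ql$ is a field, so it embeds in $B/\mathfrak m$ for any maximal ideal $\mathfrak m$ of $B$. By the Nullstellensatz, $L$ is finite over $\Q_\ell$, and therefore closed in $\C_\ell$. It contains $\tr\rho(g)$ for a dense set of $g$, and hence for all $g$.

If $\rho$ is semisimple, the trace form is non-degenerate on the $\C_\ell$-algebra $E$ spanned by $\rho(G)$. Choose a basis of $E$ inside $\rho(G)$. Since all traces lie in $L$, every $\rho(g)$ is an $L$-linear combination of this basis. So the $L$-span $D$ of $\rho(G)$ satisfies $D\otimes_L\C_\ell=E$, and is a semisimple $L$-algebra. Any finite extension of $L$ that splits $D$ is a field of definition for $\rho$.
\end{proof}

\begin{cor}\label{finite}
Let $\rho\colon G_F\to\GL_n(\C_\ell)$ be semisimple and finitely ramified. If $\tr\rho(\sigma_\wp)\in\Ql$ for a set of primes $\wp$ of density $1$, then $\rho$ has a model over a finite extension of $\Q_\ell$.
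\end{cor}

\begin{proof}
The open subgroup $\rho(G_F)\cap(1+\ell M_n(\mathcal O))$ of $\rho(G_F)$ is the Galois group of a finitely ramified pro-$\ell$ extension of a number field. By the Hermite--Minkowski theorem it has only finitely many open subgroups of index $\ell$. It is therefore topologically finitely generated, and so is $\rho(G_F)$. The conjugates of the given Frobenius elements are dense in $\rho(G_F)$ by the Cebotarev theorem, so Theorem \ref{fg} applies.
\end{proof}

\begin{thebibliography}{HLMR}

\bibitem[BGR]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean Analysis}, Grundlehren 261, Springer, 1984.

\bibitem[Fu]{Fu} H.~Furstenberg, Noncommuting random products, \emph{Trans. Amer. Math. Soc.} 108 (1963), 377--428.

\bibitem[HLMR]{HLMR} F.~Hajir, M.~Larsen, C.~Maire and R.~Ramakrishna, On tamely ramified infinite Galois extensions, arXiv:2401.05927.

\bibitem[KLR1]{KLR1} C.~Khare, M.~Larsen and R.~Ramakrishna, Constructing semisimple $p$-adic Galois representations with prescribed properties, \emph{Amer. J. Math.} 127 (2005); arXiv:math/0309283.

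\bibitem[KLR2]{KLR2} C.~Khare, M.~Larsen and R.~Ramakrishna, Transcendental $\ell$-adic Galois representations, \emph{Math. Res. Lett.} 12 (2005); arXiv:math/0404254. Statement numbers refer to the arXiv version.

\bibitem[KR]{KR} C.~Khare and C.~S.~Rajan, The density of ramified primes in semisimple $p$-adic Galois representations, \emph{Int. Math. Res. Not.} (2001); arXiv:math/0011272.

\bibitem[KS]{KS} A.~Kret and S.~W.~Shin, Galois representations for even general special orthogonal groups, arXiv:2010.08408.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Topics in Galois Theory}, Jones and Bartlett, 1992.

\bibitem[ST]{ST} J.-P.~Serre and J.~Tate, Good reduction of abelian varieties, \emph{Ann. of Math.} 88 (1968), 492--517.

\end{thebibliography}

\end{document}
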